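\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\markov}{\leftrightarrow}
\newcommand{\eqd}{\stackrel{d}{=}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\Ainv}{\mathcal{A}_{\mathrm{inv}}}
\newcommand{\Ablk}{\mathcal{A}_{\mathrm{blk}}}
\newcommand{\Rerg}{\mathcal{R}_{\mathrm{erg}}}
\newcommand{\Rstat}{\mathcal{R}_{\mathrm{stat}}}
\newcommand{\Rn}{\mathcal{R}_n}

\begin{document}
\title{The Rate-Distortion-Perception Tradeoff\\ for Ergodic Sources}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The rate-distortion tradeoff under perfect realism and limited common randomness is known for i.i.d.\ sources. It is determined here for every stationary ergodic process and random field, using shift-invariant codes whose entire output has exactly the law of the source. The proof rests on Austin's weak Pinsker theorem. In contrast with the classical theory, the region need not be convex and need not equal the limit of the $n$-letter regions, even for block coding of a five-state Markov chain under squared error. The limit is shown to be correct for every source that is a factor of an i.i.d.\ field. With unlimited common randomness, it is correct for all ergodic sources when the distortion is a squared Hilbert-space distance. On a finite alphabet, no other symmetric distortion measure that vanishes exactly on the diagonal has this property.
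\end{abstract}

\section{Introduction}

Classical rate-distortion theory accommodates memory with little change. For a stationary ergodic source, the optimal rate is the limit of the $n$-letter rate-distortion functions, and block codes and shift-invariant codes perform equally well~\cite{Berger,GNO}. One cuts the source into long blocks and codes each block separately.

This step fails if the reconstruction must have the same distribution as the source, a requirement known as \emph{perfect realism}. An image whose tiles are synthesized separately shows seams, however realistic each tile may be. Yet the requirement is of interest mainly for images, video, and audio, all of which have strong memory.

For an i.i.d.\ source the problem is solved. Saldi \emph{et al.}~\cite{Saldi} and Wagner~\cite{Wagner}, building on Cuff's distributed channel synthesis~\cite{Cuff}, show that the achievable triples of rate $R$, common randomness rate $R_c$, and distortion $\Delta$ form the closure of those satisfying
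\begin{equation}\label{eq:iid}
R\ge I(X;U),\qquad R+R_c\ge I(Y;U),\qquad \Delta\ge E[D(X,Y)]
\end{equation}
for some $X\markov U\markov Y$ with $Y\eqd X$. For large $R_c$ this reduces to the function of Li \emph{et al.}~\cite{Li}, which is the perfect realism case of the rate-distortion-perception function of Blau and Michaeli~\cite{Blau}. Later work treats other realism constraints~\cite{Chen,Qu}, side information~\cite{Hamdi}, and Gaussian vectors~\cite{Wang}; see~\cite{Survey} for a survey.

Less is known about sources with memory. The one-shot result of Theis and Wagner~\cite{Theis} applies to any source, but it uses variable-rate codes and unlimited common randomness. Matsumoto~\cite{Matsumoto} gives an information-spectrum formula for codes without common randomness. Stavrou and He~\cite{Stavrou} study variable-rate causal codes for Markov sources. Sliding-block simulation of a source is studied in~\cite{Mao}. We know of no fixed-rate characterization with limited common randomness for ergodic sources, and of none in which the whole infinite reconstruction is realistic. The natural guess is to apply (\ref{eq:iid}) to blocks and pass to the limit.

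This paper gives the tradeoff for all stationary ergodic sources indexed by $\mathbb Z^d$, and it shows that this guess is wrong. For shift-invariant codes, the answer is (\ref{eq:iid}) with information rates in place of mutual informations and with $U$ \emph{jointly ergodic} with each of $X$ and $Y$ (Theorem~\ref{thm:main}). The $n$-letter limit is the same formula without the ergodicity requirement, and block codes lie between the two (Theorem~\ref{thm:block}). The difference is that realism can forbid time sharing. A reconstruction that must preserve long-range order may be unable to switch between two ways of aligning itself with the source.

We then identify conditions under which the guess is right. It holds for every distortion measure and every $R_c$ if the source can be generated from i.i.d.\ noise (Theorem~\ref{thm:bernoulli}), although mixing is not enough (Proposition~\ref{prop:mixing}). With unlimited common randomness, it holds for all ergodic sources if the distortion is a squared Hilbert-space distance (Theorem~\ref{thm:quad}), and this condition is sharp (Theorem~\ref{thm:only}). With limited common randomness it fails even for squared error (Proposition~\ref{prop:mse}). We do not determine the block-coding region in every case. Outside these results, we have only the bounds of Theorem~\ref{thm:block}.

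The main tool is Austin's solution of the weak Pinsker problem~\cite{Austin}, which splits any ergodic field into a part of small entropy and an independent i.i.d.\ part. The encoder sends the first part of the \emph{reconstruction} exactly, codes the second part in tiles, and leaves the decoder to remove the seams. The code within a tile follows~\cite{Cuff,Wagner}, and the removal of seams uses a sequential coupling in the manner of Ornstein and Marton~\cite{Marton}. The quadratic case uses a concavity property of entropic optimal transport due to Feydy \emph{et al.}~\cite{Feydy}.

\section{Results for General Sources}

The source is a stationary ergodic field $X=(X_t)_{t\in\mathbb Z^d}$ over a standard Borel alphabet $\mathcal X$, and $D:\mathcal X\times\mathcal X\to[0,\infty)$ is measurable. We write $\Lambda=\{0,\ldots,n-1\}^d$, we write $X_\Lambda$ for the restriction of $X$ to $\Lambda$, and $D(x_\Lambda,y_\Lambda)$ is the average distortion over $\Lambda$. Logarithms are natural, and triples $(R,R_c,\Delta)$ are nonnegative.

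Fields that appear together are jointly stationary. A \emph{factor} of a field is a measurable function of it that commutes with shifts, that is, a sliding-window code whose window may be infinite. For a finite-valued field $U$, let $h(U)$ be its entropy rate, and let
\[
h(U|X)=\lim_{n\to\infty}|\Lambda|^{-1}H(U_\Lambda|X),\qquad \bar I(X;U)=h(U)-h(U|X).
\]
We use the Shannon--McMillan theorem and the Rokhlin lemma for $\mathbb Z^d$~\cite{OW}. We also use the fact that an ergodic field and an independent i.i.d.\ field are jointly ergodic.

\begin{definition}
The source and distortion measure are \emph{quantizable} if for every $\eta>0$ there is a measurable $q:\mathcal X\to\mathcal X$ with finite range such that
\begin{equation}\label{eq:quant}
E\big|D(X_0,Y_0)-D(q(X_0),q(Y_0))\big|\le\eta\quad\text{whenever }Y_0\eqd X_0 .
\end{equation}
\end{definition}

We assume this throughout. It is trivial for finite alphabets. It also holds if
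\begin{equation}\label{eq:hilbert}
D(x,y)=\|\Phi(x)-\Phi(y)\|^2,\qquad E\|\Phi(X_0)\|^2<\infty,
\end{equation}
where $\Phi$ maps into a separable Hilbert space: choose $q$ with $E\|\Phi(X_0)-\Phi(q(X_0))\|^2$ small and apply Cauchy--Schwarz. A hat denotes the application of $q$ at every site, and $D_{\max}$ is an upper bound on $D$ over the range of $q$.

\begin{definition}
The set $\Ablk$ consists of the triples achievable by \emph{block codes} in the sense of~\cite{Wagner}. That is, for every $\epsilon>0$ and all large $n$ there are a privately randomized encoder $(X_\Lambda,J)\mapsto M$ and decoder $(M,J)\mapsto Y_\Lambda$ such that
\begin{enumerate}
\item[(a)] $J$ is independent of the source and uniform on at most $e^{|\Lambda|(R_c+\epsilon)}$ values,
\item[(b)] $M$ takes at most $e^{|\Lambda|(R+\epsilon)}$ values, and
\item[(c)] $Y_\Lambda\eqd X_\Lambda$ and $E[D(X_\Lambda,Y_\Lambda)]\le\Delta+\epsilon$.
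\end{enumerate}
\end{definition}

\begin{definition}
A \emph{shift-invariant code} is a stationary tuple $(X,J,M,Y)$ in which $J$ and $M$ are finite-valued, $J$ is i.i.d.\ and independent of $X$, and $X\markov(M,J)\markov Y$. The set $\Ainv$ is the closure of the set of triples for which some such code satisfies
\begin{enumerate}
\item[(a)] $H(J_0)\le R_c$,
\item[(b)] almost every ergodic component of $M$ has entropy rate at most $R$, and
\item[(c)] $Y\eqd X$ as fields and $E[D(X_0,Y_0)]\le\Delta$.
\end{enumerate}
\end{definition}

The encoder and decoder here are the shift-equivariant kernels $P_{M|X,J}$ and $P_{Y|M,J}$. Condition (b) is the fixed-rate constraint. It says that $M_\Lambda$ can be conveyed in $|\Lambda|(R+\epsilon)$ nats with vanishing probability of error.

\begin{definition}
A stationary triple $(X,U,Y)$ is \emph{admissible} if $U$ is finite-valued, $X\markov U\markov Y$, and $X$ and $Y$ both have the law of the source. It is \emph{ergodic} if each of $(X,U)$ and $(Y,U)$ is ergodic. Let $\Rstat$ (resp.\ $\Rerg$) be the closure of the set of $(R,R_c,\Delta)$ such that
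\begin{equation}\label{eq:region}
R\ge\bar I(X;U),\qquad R+R_c\ge\bar I(Y;U),\qquad \Delta\ge E[D(X_0,Y_0)]
\end{equation}
for some admissible (resp.\ ergodic admissible) triple.
\end{definition}

The main result is the following.

\begin{theorem}\label{thm:main}
For every stationary ergodic source, $\Ainv=\Rerg$. The decoder may be taken to be a factor of $M$, $J$, and private i.i.d.\ noise.
\end{theorem}

The proof uses two lemmas. The first is a form of Austin's theorem.

\begin{lemma}\label{lem:austin}
For every ergodic field $Y$ and $\epsilon>0$ there is an i.i.d.\ field $N$, independent of $Y$, such that $(Y,N)$ is isomorphic to a pair $(Z,B)$. Here $Z$ is finite-valued and ergodic with $h(Z)<\epsilon$, and $B$ is i.i.d.\ and independent of $Z$.
\end{lemma}

\begin{IEEEproof}
By \cite[Theorem~A and its extension to amenable groups]{Austin}, every free ergodic action of $\mathbb Z^d$ is isomorphic to the product of a Bernoulli shift and an action of entropy less than $\epsilon/2$. Apply this to $Y$ together with independent fair bits, which make the action free. Then adjoin a further nonconstant i.i.d.\ field, of entropy less than $\epsilon/2$, to the low-entropy part. That part is now free and ergodic with finite entropy, so it has a finite generator~\cite{DP}. Let $Z$ be the resulting field.
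\end{IEEEproof}

The second lemma supplies the code used within a tile.

\begin{lemma}\label{lem:tile}
Let $A,Z,U,C$ be finite-valued fields such that $A\markov(Z,U)\markov C$ and each of $(A,U)$ and $(Z,C,U)$ is ergodic. Let $\ell_0(A,Z,C)\ge0$ depend on a finite window, with translates $\ell_t$. Suppose that $R_c\ge0$ and
\[
R>\bar I(A;U)+h(Z),\qquad R+R_c>\bar I((Z,C);U)+h(Z).
\]
Then for every $\gamma>0$ and all large $n$ there is a code with $K_1=\lceil e^{|\Lambda|R}\rceil$ messages and $K_2=\lceil e^{|\Lambda|R_c}\rceil$ equiprobable common seeds such that the following holds. The encoder sees $(A_\Lambda,Z_\Lambda)$. The decoder sees $Z_\Lambda$ and outputs $C'_\Lambda$. The law of $(Z_\Lambda,C'_\Lambda)$ is within $\gamma$ of that of $(Z_\Lambda,C_\Lambda)$ in total variation. Finally, the average of $E[\ell_t(A,Z,C')]$ over the sites whose window lies in $\Lambda$ is at most $E[\ell_0(A,Z,C)]+\gamma$.
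\end{lemma}

\begin{IEEEproof}
Let $P$ be the law on $\Lambda$ under which $(A,Z,U)_\Lambda$ and $(Z,U,C)_\Lambda$ have their given laws, and $A_\Lambda$ and $C_\Lambda$ are independent given $(Z,U)_\Lambda$. Consider the conditional laws of $A$ and of $C$ on the window of $t$, given $(Z,U)_\Lambda$. By martingale convergence, they approach the conditional laws given all of $(Z,U)$ in $L^2$ as $t$ moves away from the boundary of $\Lambda$. Since $A\markov(Z,U)\markov C$, it follows that
\begin{equation}\label{eq:glue}
\text{the average of $E_P[\ell_t]$ tends to $E[\ell_0]$.}
\end{equation}

We now drop the subscript $\Lambda$ and write $\imath$ for information density. Since $P(a,u,z)\le P(a,u)$,
\[
\imath(A;U|Z)\le\imath(A;U)+\log\frac1{P(Z)}+\log\frac{P(Z)}{P(Z|A)}+\log\frac{P(Z)}{P(Z|U)} .
\]
The last two ratios have mean at most one. By Markov's inequality and the Shannon--McMillan theorem, there is therefore a $\delta>0$ such that $\imath(A;U|Z)\le\log K_1-\delta|\Lambda|$ with probability tending to one. Replacing $A$ by $(Z,C)$ gives likewise $\imath(C;U|Z)\le\log(K_1K_2)-\delta|\Lambda|$.

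For each $z$, draw codewords $u(z,i,j)$ independently from $P(u|z)$, and define
\[
Q(z,i,j,a,c)=\frac{P(z)}{K_1K_2}\,P(a|z,u(z,i,j))\,P(c|z,u(z,i,j)).
\]
The soft covering lemma~\cite[Sec.~VII]{Cuff},~\cite{Hayashi} states that $K$ random codewords reproduce a channel's output law within expected total variation $\Pr(\imath>\tau)+\frac12\sqrt{e^\tau/K}$, for any $\tau$. Hence the expected distances from $Q(z,j,a)$ to $P(z,a)/K_2$ and from $Q(z,c)$ to $P(z,c)$ both tend to zero.

The codebook average of $Q(z,a,c)$ is $P(z,a,c)$. Because the cost is nonnegative and bounded, Markov's inequality shows that its mean under $Q$ is within $\gamma/2$ of its mean under $P$, or smaller, with probability bounded away from zero. Fix a codebook with this property for which both distances are $o(1)$.

The encoder draws its message from $Q(i|z,a,j)$, and the decoder draws its output from $Q(c|z,i,j)$. The induced law differs from $Q$ only through the marginal of $(z,j,a)$, so it is within $o(1)$ of $Q$. Together with (\ref{eq:glue}), this proves the lemma.
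\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:main}]
For the converse, take a shift-invariant code and put $U=(M,J)$. Let $\alpha$ and $\beta$ be the ergodic components of $(X,U)$ and $(Y,U)$, viewed as random measures. Since $\alpha$ is a function of $(X,U)$ and $\beta$ is a function of $(Y,U)$, the chain $X\markov U\markov Y$ persists given $(\alpha,\beta)$. By the ergodic theorem, the conditional laws of $(X,U)$ and $(Y,U)$ are $\alpha$ and $\beta$. The fields $(X,J)$ and $Y$ are ergodic, so their laws are unchanged. Thus almost every value of $(\alpha,\beta)$ gives an ergodic admissible triple, for which
\begin{align*}
\bar I(X;U)&\le h(M)+h(J)-h(J|X)=h(M)\le R,\\
\bar I(Y;U)&\le h(M)+h(J)\le R+R_c .
\end{align*}
At least one of these triples has distortion at most $\Delta$.

For achievability, let an ergodic admissible triple satisfy (\ref{eq:region}). Fix $\epsilon>0$, and choose $q$ with $\eta=\epsilon$. Apply Lemma~\ref{lem:austin} to $Y$, with $N$ independent of $(X,U,Y)$. Then $(Z,B)$ is a factor of $(Y,N)$, and $Y=\varphi(Z,B)$ for a factor map $\varphi$.

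The variable $\hat Y_0$ is a finite-valued measurable function of $(Z,B)$. Hence there are a finite-valued quantization $C_t=\xi(B_t)$ and a function $\psi_0$ of $(Z,C)$ on a finite window $\Gamma$, with values in the range of $q$, such that
\begin{equation}\label{eq:psi}
D_{\max}\Pr(\hat Y_0\ne\psi_0(Z,C))\le\epsilon .
\end{equation}
The field $C$ is i.i.d.\ and independent of $Z$. Let $p$ be its marginal, which we may assume has full support.

We have $\hat X\markov(Z,U)\markov C$. The field $(Z,C,U)$ is a factor of $(Y,U,N)$, so it is ergodic and $\bar I((Z,C);U)\le\bar I(Y;U)$. Lemma~\ref{lem:tile} therefore applies with $A=\hat X$, cost $\ell_0=D(A_0,\psi_0(Z,C))$, and rates $(R+\epsilon,R_c)$. In what follows, $o(1)$ refers to letting $n\to\infty$ and $\gamma\to0$ slowly, with all the other choices fixed.

\emph{Encoding.} The encoder draws $Z$ from its conditional law given $X$. It then tiles $\mathbb Z^d$ by translates of $\Lambda$, using a uniformly random offset. Take $H(J_0)=R_c+\epsilon$. By the asymptotic equipartition property, a fixed function of $J$ on a tile gives a seed within $o(1)$ of uniform on $K_2$ values. The encoder runs the code of Lemma~\ref{lem:tile} on each tile. The symbol $M_t$ consists of $Z_t$ and either the tile's message, if $t$ is the corner of a tile, or a blank. Every ergodic component of $M$ has entropy rate at most $R+2\epsilon+o(1)$.

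The decoder reads $Z$ and the tiling from $M$ and decodes each tile. This produces a stationary field $C'$. By Lemma~\ref{lem:tile}, (\ref{eq:quant}), and (\ref{eq:psi}),
\begin{equation}\label{eq:dist1}
E[D(\hat X_0,\psi_0(Z,C'))]\le\Delta+2\epsilon+o(1).
\end{equation}

\emph{The entropy of $C'$.} Condition on the offset. The outputs $O_b=(Z,C')_b$ of the tiles $b$ arise from the inputs $I_b=(\hat X,Z)_b$ through independent copies of one channel. Apply data processing to the divergence between a joint law and the product of its marginals. For any $L$ tiles, this gives
\[
\sum_bH(O_b)-H(O_1,\ldots,O_L)\le\sum_bH(I_b)-H(I_1,\ldots,I_L).
\]
Let the tiles fill a growing cube and divide by $L|\Lambda|$ to obtain
\[
h(Z,C')\ge\frac{H(O_1)}{|\Lambda|}-\left[\frac{H((\hat X,Z)_\Lambda)}{|\Lambda|}-h(\hat X,Z)\right].
\]
The bracket is $o(1)$. The law of $O_1$ is within $o(1)$ of that of $(Z,C)_\Lambda$, so continuity of entropy yields
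\begin{equation}\label{eq:entropy}
h(Z,C')\ge h(Z)+H(p)-o(1).
\end{equation}

\emph{Removing the seams.} Order $\mathbb Z^d$ lexicographically, and let $\pi_t$ be the conditional law of $C'_t$ given $Z$ and $(C'_s)_{s<t}$. The decoder generates $C''_t$ from $C'_t$ using a maximal coupling of $\pi_t$ with $p$ and fresh noise at $t$. Given $Z$, the earlier values of $C'$, and the earlier noise, $C''_t$ has law $p$. All earlier values of $C''$ are functions of these variables. Hence $C''$ is exactly i.i.d.\ with marginal $p$ and is exactly independent of $Z$.

The chain rule gives $H(C'_0|Z,(C'_s)_{s<0})=h(Z,C')-h(Z)$, and the law of $C'_0$ is within $o(1)$ of $p$. By Pinsker's inequality and (\ref{eq:entropy}),
\[
2\Pr(C''_0\ne C'_0)^2\le E[\KL(\pi_0\|p)]=E\Big[\log\frac1{p(C'_0)}\Big]-h(Z,C')+h(Z)\le o(1).
\]

Finally, the decoder draws each $B''_t$ independently from the law of $B_0$ given $\xi(B_0)=C''_t$, and it outputs $Y''=\varphi(Z,B'')$. Since $(Z,B'')\eqd(Z,B)$, we have $Y''\eqd X$. Replacing $C'$ by $C''$ changes $\psi_0$ with probability at most $|\Gamma|\,o(1)$. Using (\ref{eq:dist1}), and then (\ref{eq:psi}) and (\ref{eq:quant}) once more, we get $E[D(X_0,Y''_0)]\le\Delta+4\epsilon+o(1)$. Each decoding step is a factor of $M$, $J$, and i.i.d.\ noise, and $\epsilon$ is arbitrary.
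\end{IEEEproof}

We next compare this region with the $n$-letter version of (\ref{eq:iid}).

\begin{definition}
The set $\Rn$ consists of the triples for which there exist $Y_\Lambda\eqd X_\Lambda$ and a finite-valued $W$ with $X_\Lambda\markov W\markov Y_\Lambda$ and
\[
|\Lambda|R\ge I(X_\Lambda;W),\qquad|\Lambda|(R+R_c)\ge I(Y_\Lambda;W),\qquad\Delta\ge E[D(X_\Lambda,Y_\Lambda)].
\]
\end{definition}

Each $\Rn$ is convex, because $W$ may include an independent coin toss.

\begin{theorem}\label{thm:block}
For every stationary ergodic source,
\[
\Rerg\subseteq\Ablk\subseteq\Rstat=\lim_{n\to\infty}\Rn .
\]
The equality means that every point of $\Rstat$ is a limit of points of $\Rn$, and that every limit of such points along a subsequence lies in $\Rstat$. In particular, $\Rstat$ is convex.
\end{theorem}

\begin{IEEEproof}
Given an ergodic admissible triple, apply Lemma~\ref{lem:tile} with $Z$ constant, $A=\hat X$, $C=\hat Y$, and $\ell_0=D(A_0,C_0)$. As in~\cite[Theorem~1]{Wagner}, a maximal coupling corrects the output so that it has exactly the law of $\hat X_\Lambda$. This adds at most $\gamma D_{\max}$ to the distortion. The decoder then draws $Y_\Lambda$ from the conditional law of the source given this quantized value. By (\ref{eq:quant}), $\Rerg\subseteq\Ablk$. Taking $W=(M,J)$ shows that every point of $\Ablk$ is a limit of points of $\Rn$. It remains to prove the equality.

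Given an admissible triple, let $W=U_\Lambda$ and make $X_\Lambda$ and $Y_\Lambda$ independent given $W$. Then $I(X_\Lambda;W)\le I(X;U_\Lambda)=|\Lambda|(\bar I(X;U)+o(1))$, and similarly for $Y$. The distortion converges by (\ref{eq:quant}) and the argument for (\ref{eq:glue}), which did not use ergodicity. So every point of $\Rstat$ is a limit of points of $\Rn$.

Conversely, let $(R,R_c,\Delta)$ be a subsequential limit, with witnesses $(X_\Lambda,W,Y_\Lambda)$, and fix $q$. Let $V_t=(V_t^1,V_t^2)$ be the conditional laws of $\hat X_t$ and $\hat Y_t$ given $W$. Extend $(\hat X,V,\hat Y)$ outside $\Lambda$ by a constant, move the origin to a uniformly chosen site of $\Lambda$, and take a weak limit point. The limit is stationary, and $\hat X$ and $\hat Y$ have the law of the quantized source. Testing against continuous functions shows that $V_0^1$ and $V_0^2$ are still the conditional laws of $\hat X_0$ and $\hat Y_0$ given $V$, and that
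\begin{equation}\label{eq:bilinear}
E\Big[\sum_{x,y}V_0^1(x)V_0^2(y)D(x,y)\Big]\le\Delta+\eta .
\end{equation}

Fix a cube $\Gamma$. Before the limit is taken, tiling $\Lambda$ by translates of $\Gamma$ in every possible offset shows that the average of $H(\hat X_{t+\Gamma}|W)$ over $t$ is at least
\[
\frac{|\Gamma|}{|\Lambda|}H(\hat X_\Lambda|W)-o(1)\ge|\Gamma|(h(\hat X)-R)-o(1).
\]
Conditional entropy is an infimum of expected log losses of continuous positive predictors, so it is upper semicontinuous under weak convergence. Thus $H(\hat X_\Gamma|V_\Gamma)\ge|\Gamma|(h(\hat X)-R)$ in the limit.

Let $U_t$ be a fine finite quantization of $V_t$. Then $\bar I(\hat X;U)\le R$, and in the same way $\bar I(\hat Y;U)\le R+R_c$. The conditional laws of $\hat X_0$ and $\hat Y_0$ given $U$ are as close as we wish to $V_0^1$ and $V_0^2$. Recover $X$ from $\hat X$ and $Y$ from $\hat Y$ by sampling from the conditional law of the source, which leaves the information rates unchanged. Then make $X$ and $Y$ independent given $U$. This is an admissible triple, and by (\ref{eq:bilinear}) its distortion is at most $\Delta+3\eta$ if the quantization is fine enough.
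\end{IEEEproof}

To close the gap between $\Rerg$ and $\Rstat$, we must turn a block coupling into an ergodic one. The next lemma does this when the source and the reconstruction share their low-entropy part.

\begin{lemma}\label{lem:concat}
Fix $q$ and $\eta$. Suppose that $X=\varphi(Z,B)$, where $Z$ is finite-valued and ergodic and $B$ is i.i.d.\ and independent of $Z$. There is a sequence $\delta_n\to0$ with the following property. Let $W$ be finite-valued, with $\hat X_\Lambda\markov(Z_\Lambda,W)\markov\hat Y_\Lambda$ and $(Z_\Lambda,\hat Y_\Lambda)\eqd(Z_\Lambda,\hat X_\Lambda)$. Then there is an ergodic admissible triple $(X',U,Y')$ with
\begin{align*}
\bar I(X';U)&\le h(Z)+|\Lambda|^{-1}I(\hat X_\Lambda;W|Z_\Lambda)+\delta_n,\\
\bar I(Y';U)&\le h(Z)+|\Lambda|^{-1}I(\hat Y_\Lambda;W|Z_\Lambda)+\delta_n,\\
E[D(X'_0,Y'_0)]&\le E[D(\hat X_\Lambda,\hat Y_\Lambda)]+\eta+\delta_n .
\end{align*}
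\end{lemma}

\begin{IEEEproof}
Extend the block law by drawing $B_\Lambda$ from its conditional law given $(Z_\Lambda,\hat X_\Lambda)$. Independently, draw $B'_\Lambda$ from $(Z_\Lambda,\hat Y_\Lambda)$ through the same kernel. Each of $B_\Lambda$ and $B'_\Lambda$ is then i.i.d.\ and independent of $Z_\Lambda$, and $B_\Lambda\markov(Z_\Lambda,W)\markov B'_\Lambda$.

The Rokhlin lemma, applied to an i.i.d.\ field independent of $Z$, gives a stationary family of disjoint translates of $\Lambda$ that covers the origin with probability at least $1-1/n$. Let $\Theta$ mark their corners. The corners have density at most $1/|\Lambda|$, so $h(\Theta)\to0$. Independently on each tile, draw $(B,W,B')$ from the extended block law given the pattern of $Z$ on that tile. Off the tiles, draw the symbols of $B$ and $B'$ independently from their marginal.

Given $(Z,\Theta)$, each of $B$ and $B'$ is i.i.d. Hence $X'=\varphi(Z,B)$ and $Y'=\varphi(Z,B')$ have the law of the source. Let $U$ consist of $Z$, $\Theta$, and the values of $W$ placed at the corners. Then $X'\markov U\markov Y'$. All of these fields are factors of $Z$ and an independent i.i.d.\ field, so they are jointly ergodic. Because the tiles are conditionally independent,
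\[
\bar I(X';U)\le h(U)-h(U|Z,\Theta,B)\le h(Z)+h(\Theta)+|\Lambda|^{-1}I(B_\Lambda;W|Z_\Lambda).
\]
Data processing gives the first claim, and the second is symmetric.

For the distortion, fix $\gamma>0$. Choose a function $\psi_0$ of $(Z,B)$ on a finite window that equals $\hat X_0$ except with probability $\gamma$. Consider a site $t$ whose window lies inside a tile. The pair $(\hat X_t,\hat Y_t)$ under the block law equals $(\psi_t(Z,B),\psi_t(Z,B'))$ except with probability $2\gamma$, and the same is true of $(\hat X'_t,\hat Y'_t)$. Such sites have density tending to one. The two quantized distortions therefore differ by at most $4\gamma D_{\max}+o(1)$, uniformly in the block law. Since $\gamma$ is arbitrary, (\ref{eq:quant}) completes the proof.
\end{IEEEproof}

\begin{theorem}\label{thm:bernoulli}
If $X$ is a factor of an i.i.d.\ field, then $\Ainv=\Ablk=\lim_n\Rn$.
\end{theorem}

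\begin{IEEEproof}
Take a witness for a point of $\Rn$. Quantizing $X_\Lambda$ and $Y_\Lambda$ does not increase either mutual information, and it adds at most $\eta$ to the distortion. Lemma~\ref{lem:concat} with $Z$ constant then shows that $\lim_n\Rn\subseteq\Rerg$. Now apply Theorems~\ref{thm:main} and~\ref{thm:block}.
\end{IEEEproof}

This covers irreducible aperiodic finite Markov chains~\cite{FO} and the hidden Markov sources built on them. It also covers Gaussian fields with a spectral density, and the output of any shift-equivariant generative model driven by i.i.d.\ noise. The hypothesis cannot be weakened to mixing.

\begin{proposition}\label{prop:mixing}
There are a mixing source with four letters and a distortion measure for which $\Ainv\ne\lim_n\Rn$.
\end{proposition}

\begin{IEEEproof}
Rudolph~\cite{Rudolph} constructs a mixing transformation of entropy zero whose only ergodic self-joinings are the product and the shifts of the diagonal. Let $Z$ be a nonconstant binary process obtained from it. By mixing, there is an $a_0>0$ such that in every ergodic self-joining $(Z,Z')$ the number $a=\Pr(Z_0\ne Z'_0)$ is either zero or at least $a_0$.

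Let $X=(Z,B)$, where $B$ consists of independent fair bits. Let $D((z,b),(z',b'))$ equal $1$ if $z=z'$ and $4\cdot1\{b\ne b'\}$ otherwise.

Take an ergodic admissible triple with $\bar I(X;U)\le R\le a_0^2/8$. Since $h(Z)=0$ and $B$ is i.i.d., we have $I(B_0;Z,U)\le R$. By Pinsker's inequality,
\[
E\big|\Pr(B_0=1|Z,U)-\tfrac12\big|\le\sqrt{R/2}.
\]
Condition on the ergodic component of $(Z,U,Y)$. This preserves the law of $(X,U)$ and the chain $B\markov(Z,U)\markov Y$. The distortion in the component equals $1$ if $a=0$, and otherwise it is at least $1+a-\sqrt{8R}\ge1$. By Theorem~\ref{thm:main}, no distortion below $1$ is achievable when $R<a_0^2/8$.

On the other hand, $\Rstat$ contains $(0,0,1)$, by taking $U=Z$ and resampling $B$. It also contains $(\log2,0,1-a)$ for some $a>0$, by taking $U=X$ and shifting $Z$ but not $B$. Being convex, it contains points with $\Delta<1$ at every $R>0$.
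\end{IEEEproof}

\section{The Quadratic Case}

Distortion measures of the form (\ref{eq:hilbert}) include squared error, absolute error, Hamming distance, and squared error in any feature space. We first consider unlimited common randomness. Let $R_{\mathrm{inv}}(\Delta)$ and $R_{\mathrm{blk}}(\Delta)$ be the infima of those $R$ for which $(R,R_c,\Delta)$ lies in $\Ainv$ and $\Ablk$, respectively, for some $R_c$. The $n$-letter function of~\cite{Li,Blau} is
\[
R_n(\Delta)=|\Lambda|^{-1}\inf\big\{I(X_\Lambda;Y_\Lambda):Y_\Lambda\eqd X_\Lambda,\ E[D(X_\Lambda,Y_\Lambda)]\le\Delta\big\}.
\]

\begin{theorem}\label{thm:quad}
If $D$ has the form (\ref{eq:hilbert}), then for every stationary ergodic source and every $\Delta>0$,
\[
R_{\mathrm{inv}}(\Delta)=R_{\mathrm{blk}}(\Delta)=\lim_{n\to\infty}R_n(\Delta).
\]
\end{theorem}

The reason is that, for these distortion measures, nothing is lost by giving the reconstruction the same low-entropy part as the source. For laws $\mu$ and $\nu$ on a finite set, write
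\[
F_s(\mu,\nu)=\min\big\{I(X;Y)+sE[D(X,Y)]:X\sim\mu,\ Y\sim\nu\big\},\qquad K_s(x,y)=e^{-sD(x,y)}.
\]
The concavity used in the next proof is from~\cite{Feydy}. We include the short argument.

\begin{lemma}\label{lem:concave}
Let $D$ be a squared Hilbert-space distance on a finite set. Let $X$ and $Y$ take values in this set, with $Y\eqd X$, and let $Z$ be finite-valued. Then there is a $Y'$ with $(Z,Y')\eqd(Z,X)$ and
\[
I(X;Y'|Z)\le I(X;Y),\qquad E[D(X,Y')]\le E[D(X,Y)].
\]
\end{lemma}

\begin{IEEEproof}
For every self-coupling $\pi$ of a law $\mu$, and every $\alpha\ge0$ with $\alpha^TK_s\alpha\le1$, we have
\[
I_\pi+sE_\pi[D]-2\sum_x\mu(x)\log\frac{\alpha(x)}{\mu(x)}=\sum_{x,y}\pi(x,y)\log\frac{\pi(x,y)}{\alpha(x)\alpha(y)K_s(x,y)}\ge0 .
\]
Equality is attained by the symmetric Sinkhorn scaling of $K_s$ to the marginals $(\mu,\mu)$~\cite{Sinkhorn}. Thus
\[
F_s(\mu,\mu)=\max\Big\{2\sum_x\mu(x)\log\frac{\alpha(x)}{\mu(x)}:\alpha\ge0,\ \alpha^TK_s\alpha\le1\Big\}.
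\]
The matrix $K_s$ is positive semidefinite~\cite{Schoenberg}, so the constraint set is convex. The objective is jointly concave in $(\alpha,\mu)$. Hence $F_s(\mu,\mu)$ is concave in $\mu$.

Now let $\mu$ be the law of $X$, let $\mu_Z$ be its conditional law given $Z$, and put $\Delta=E[D(X,Y)]$. By convex duality, the minimum of $I(X;Y'|Z)$ subject to $(Z,Y')\eqd(Z,X)$ and $E[D(X,Y')]\le\Delta$ is
\[
\sup_{s\ge0}\big(E[F_s(\mu_Z,\mu_Z)]-s\Delta\big)\le\sup_{s\ge0}\big(F_s(\mu,\mu)-s\Delta\big)\le I(X;Y).
\]
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:quad}]
Resampling $X_\Lambda$ given $\hat X_\Lambda$ shows that $R_n(\eta)\le\log|q(\mathcal X)|$. The functions $R_n$ are therefore convex and bounded uniformly in $n$ at each $\Delta>0$, so they are equicontinuous on $(0,\infty)$. Any block code has $I(X_\Lambda;Y_\Lambda)\le I(X_\Lambda;M|J)\le|\Lambda|(R+\epsilon)$. Together with Theorems~\ref{thm:main} and~\ref{thm:block}, this gives
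\[
\limsup_nR_n(\Delta)\le R_{\mathrm{blk}}(\Delta)\le R_{\mathrm{inv}}(\Delta).
\]

For the other direction, fix $\epsilon$ and $\eta$, and use Lemma~\ref{lem:austin} to write $X=\varphi(Z,B)$ with $h(Z)<\epsilon$. Take a coupling within $\epsilon$ of $R_n(\Delta)$ and quantize it. The block distortion is again a squared Hilbert-space distance. Lemma~\ref{lem:concave} thus provides $\hat Y_\Lambda$ with $(Z_\Lambda,\hat Y_\Lambda)\eqd(Z_\Lambda,\hat X_\Lambda)$, with distortion at most $\Delta+\eta$, and with
\[
I(\hat X_\Lambda;\hat Y_\Lambda|Z_\Lambda)\le|\Lambda|(R_n(\Delta)+\epsilon).
\]
Lemma~\ref{lem:concat} with $W=\hat Y_\Lambda$ and Theorem~\ref{thm:main} now give
\[
R_{\mathrm{inv}}(\Delta+2\eta+\delta_n)\le R_n(\Delta)+2\epsilon+\delta_n .
\]
Hence $R_{\mathrm{inv}}(\Delta')\le\liminf_nR_n(\Delta)$ whenever $\Delta'>\Delta$. Equicontinuity completes the proof.
\end{IEEEproof}

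To show that the assumptions of Theorem~\ref{thm:quad} are needed, we solve the block-coding problem for one family of sources. Let $d=1$, and let $\mu$ and $\nu$ be laws on a finite alphabet. The \emph{alternating source} has a uniform phase $\Theta\in\{0,1\}$. Given $\Theta$, its letters are independent, with law $\mu$ when $t+\Theta$ is even and law $\nu$ otherwise. This source is stationary and ergodic.

Consider two chains $X_i\markov W_i\markov Y_i$, $i=1,2$, with $X_1\sim\mu$ and $X_2\sim\nu$. Call them \emph{aligned} if $Y_1\sim\mu$ and $Y_2\sim\nu$, and \emph{reversed} if $Y_1\sim\nu$ and $Y_2\sim\mu$. Let $\Delta_0(R,R_c)$ and $\Delta_1(R,R_c)$ be the minima of $\frac12\sum_iE[D(X_i,Y_i)]$ over aligned and reversed pairs, respectively, subject to
\[
\tfrac12\sum_iI(X_i;W_i)\le R,\qquad\tfrac12\sum_iI(Y_i;W_i)\le R+R_c .
\]
Carath\'eodory's theorem bounds the alphabets of the $W_i$. So the minima are attained, and each $\Delta_k$ is convex and lower semicontinuous.

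\begin{lemma}\label{lem:alt}
For the alternating source,
\[
\Ablk=\Ainv=\{(R,R_c,\Delta):\Delta\ge\min_k\Delta_k(R,R_c)\}.
\]
\end{lemma}

\begin{IEEEproof}
Use the two chains independently at alternate sites, and let $U_t$ record $W_t$ and the parity of $t+\Theta$. This is an ergodic admissible triple, so achievability follows from Theorems~\ref{thm:main} and~\ref{thm:block}.

For the converse, take block codes with slack $\epsilon$. Draw a phase $\Theta'$ from the posterior law of the phase given $Y^n$. Condition on $(\Theta,\Theta')=(\theta,\theta')$, an event of probability $w>0$. The chain $X^n\markov(M,J)\markov Y^n$ persists. Let $P_\theta$ be the product law of the source in phase $\theta$. The conditional laws of $(X^n,J)$ and $Y^n$ have densities at most $1/w$ with respect to $P_\theta\times P_J$ and $P_{\theta'}$. Under the conditioning, therefore,
\begin{align*}
E[\KL(P_{X^n|M,J}\|P_\theta)]&\le n(R+\epsilon)+\log(1/w),\\
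E[\KL(P_{Y^n|M,J}\|P_{\theta'})]&\le n(R+R_c+2\epsilon)+\log(1/w),
\end{align*}
while $\KL(P_{X^n}\|P_\theta)$ and $\KL(P_{Y^n}\|P_{\theta'})$ are at most $\log(1/w)$.

Divergence from a product law is superadditive over coordinates. For each parity, let $T$ be a uniform site of that parity, and consider the chain $X_T\markov(M,J,T)\markov Y_T$. If $w$ is bounded away from zero, these two chains meet the marginal constraints up to $o(1)$, and they meet the rate constraints for $(R+\epsilon,R_c+\epsilon)$ up to $o(1)$. The pair is aligned if $\theta=\theta'$ and reversed otherwise. By the cardinality bound and compactness, the conditional distortion is at least $\Delta_{\theta\oplus\theta'}(R+\epsilon,R_c+\epsilon)-o(1)$.

Average over $(\theta,\theta')$ along a subsequence on which the four probabilities converge, and then let $\epsilon\to0$.
\end{IEEEproof}

\begin{theorem}\label{thm:only}
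Let $\mathcal X$ be finite, and let $D$ be symmetric and zero exactly on the diagonal. If $D$ is not of the form (\ref{eq:hilbert}), then there are a stationary ergodic source on $\mathcal X$ and a $\Delta>0$ with $R_{\mathrm{blk}}(\Delta)>\limsup_nR_n(\Delta)$.
\end{theorem}

For instance, the theorem applies to $D(x,y)=|x-y|^3$ on $\{0,1,2\}$.

\begin{IEEEproof}
By Schoenberg's criterion~\cite{Schoenberg}, there is a nonempty open set of pairs of fully supported laws with $(\mu-\nu)^TD(\mu-\nu)>0$. Define
\[
S(s,\mu,\nu)=F_s(\mu,\nu)-\tfrac12F_s(\mu,\mu)-\tfrac12F_s(\nu,\nu).
\]
As $s\to0$ we have $S=-\frac s2(\mu-\nu)^TD(\mu-\nu)+o(s)$, which is negative for such a pair. As $s\to\infty$, the first term grows linearly, while $F_s(\mu,\mu)\le H(\mu)$ and $F_s(\nu,\nu)\le H(\nu)$. Thus $S$ has a zero at some $s>0$. We claim that, for almost every $(\mu,\nu)$, all such zeros are simple.

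The minimizer in $F_s(\mu,\nu)$ is unique by strict convexity. It has the form $\mu(x)\nu(y)e^{f(x)+g(y)}K_s(x,y)$, where
\[
e^{-f}=K_s(e^g\nu),\qquad e^{-g}=K_s(e^f\mu).
\]
By the implicit function theorem, $S$ is real analytic. For the pair $(\nu,\nu)$, both potentials may be taken equal to a single function $g_0$. The derivative of $S$ with respect to $\nu$, in a direction $v$ with $\sum_yv(y)=0$, is $\sum_yv(y)(g(y)-g_0(y))$.

If this vanishes for all $v$, we may normalize so that $g=g_0$. The first equation then gives $f=g_0$, and the second gives $K_s(e^{g_0}\mu)=K_s(e^{g_0}\nu)$. So the gradient of $S$ is nonzero whenever $K_s$ is invertible and $\mu\ne\nu$. By Sard's theorem in its parametric form, for almost every $(\mu,\nu)$ every zero at which $K_s$ is invertible is simple.

The function $\det K_s$ is analytic and tends to one as $s\to\infty$, so it has only countably many zeros. At each of them, $S(s,\cdot,\cdot)$ is analytic and is positive near a pair of distinct point masses. It therefore vanishes only on a null set. This proves the claim.

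Fix a pair $(\mu,\nu)$ and a simple zero $s$, and consider the alternating source. The aligned and reversed minimizers at slope $s$ give two points $(r_0,\delta_0)$ and $(r_1,\delta_1)$ of average information and average distortion. They satisfy
\[
r_0+s\delta_0=r_1+s\delta_1,\qquad\delta_1-\delta_0=\partial S/\partial s\ne0 .
\]
Let $(R,\Delta)$ be their midpoint. Choosing between the two couplings with a fair coin, and using equicontinuity, gives $\limsup_nR_n(\Delta)\le R$.

If $R_{\mathrm{blk}}(\Delta)\le R$, then Lemma~\ref{lem:alt} and compactness give an aligned or reversed pair with $\frac12\sum_iI(X_i;Y_i)\le R$ and distortion at most $\Delta$. This pair must be a minimizer at slope $s$, with distortion exactly $\Delta$. By uniqueness, $\Delta$ equals $\delta_0$ or $\delta_1$, which is a contradiction.
\end{IEEEproof}

Finally, Theorem~\ref{thm:quad} does not extend to limited common randomness.

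\begin{proposition}\label{prop:mse}
There is a stationary ergodic Markov chain with five real states for which, under $D(x,y)=(x-y)^2$, the region $\Ablk$ is not convex. In particular, $\Ablk\ne\lim_n\Rn$.
\end{proposition}

\begin{IEEEproof}
Let $p>0$ be small, and put $L=\log(1/p)$ and $\sigma=L^{-3/4}$. Let $\mu$ give mass $p/2$ to each of $\pm1$ and mass $1-p$ to $0$. Let $\nu$ be uniform on $\{m-\sigma,m+\sigma\}$, where $0\le m<\sigma$. The supports are disjoint, so the alternating source is a Markov chain.

First take $m=0$. Then $\Delta_k=p+\sigma^2-\kappa_k$, where $\kappa_k$ is the largest feasible value of $\sum_iE[X_iY_i]$. Choose $(R,R_c)$ so that
\[
2R=r:=p\log2,\qquad2(R+R_c)=r':=H(\mu)\le p(L+2).
\]
For a reversed pair, let $W_1$ be constant and let $W_2=Y_2\sim\mu$. Let $X_2=\sigma W_2$ when $W_2\ne0$, and let $X_2$ have an independent fair sign otherwise. Both rate constraints hold with equality, so $\kappa_1\ge p\sigma$.

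For an aligned pair, write $a_i=E[X_i|W_i]$ and $b_i=E[Y_i|W_i]$, so that $E[X_iY_i]=E[a_ib_i]$. Pinsker's inequality gives $E[a_2^2]\le2\sigma^2r$ and $E[b_2^2]\le2\sigma^2r'$. Hence $E[a_2b_2]\le2\sigma^2p\sqrt{L+2}$.

Next let $u=\Pr(X_1\ne0|W_1)$, which is at least $|a_1|$. When $u\ge e\sqrt p$,
\[
\KL(P_{X_1|W_1}\|\mu)\ge u\log\frac u{ep}\ge\frac{uL}2 .
\]
Since $|b_1|\le1$ and $E|b_1|\le p$, splitting on this event gives $E[a_1b_1]\le ep^{3/2}+2r/L$. Thus $\kappa_0=O(p/L)$, and $\kappa_0<\kappa_1$ for small $p$.

Still with $m=0$, define
\[
G(\tau)=\Delta_0(\tau R,\tau R_c)-\Delta_1(\tau R,\tau R_c),\qquad\tau\in[0,1].
\]
This is a difference of continuous convex functions, so it is absolutely continuous. Moreover, $G(0)=0<G(1)$ and $G\le2p\sigma<\sigma^2$. There is therefore a $\tau^*\in(0,1)$ at which both convex functions are differentiable, $G(\tau^*)>0$, and $G'(\tau^*)>0$.

Now set $m=\sqrt{G(\tau^*)}$. This leaves $\Delta_0$ unchanged and raises $\Delta_1$ by $m^2$. Along the ray, $\min(\Delta_0,\Delta_1)$ equals $\Delta_0$ just before $\tau^*$ and $\Delta_1$ just after it, and its slope drops strictly at $\tau^*$. It is thus not convex, and by Lemma~\ref{lem:alt} neither is $\Ablk$. The limit of the $\Rn$ is convex by Theorem~\ref{thm:block}.
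\end{IEEEproof}

Just beyond $\tau^*$ we have $\Delta_1<\Delta_0$. There, the proof of Lemma~\ref{lem:alt} shows that every asymptotically optimal sequence of codes reconstructs the \emph{wrong} phase with probability tending to one, although the right phase could be sent with a single bit. By Lemma~\ref{lem:concave}, such an error is never needed when common randomness is unlimited. The amount of common randomness can thus determine whether an optimal realistic code preserves the global structure of the source.

\begin{thebibliography}{99}
\bibitem{Berger} T. Berger, \emph{Rate Distortion Theory}. Prentice-Hall, 1971.
\bibitem{GNO} R. M. Gray, D. L. Neuhoff, and D. S. Ornstein, ``Nonblock source coding with a fidelity criterion,'' \emph{Ann. Probab.}, vol.~3, 1975.
\bibitem{Saldi} N. Saldi, T. Linder, and S. Y\"uksel, ``Output constrained lossy source coding with limited common randomness,'' \emph{IEEE Trans. Inf. Theory}, vol.~61, 2015.
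\bibitem{Wagner} A. B. Wagner, ``The rate-distortion-perception tradeoff: The role of common randomness,'' arXiv:2202.04147, 2022.
\bibitem{Cuff} P. Cuff, ``Distributed channel synthesis,'' \emph{IEEE Trans. Inf. Theory}, vol.~59, 2013.
\bibitem{Li} M. Li, J. Klejsa, and W. B. Kleijn, ``On distribution preserving quantization,'' arXiv:1108.3728, 2011.
\bibitem{Blau} Y. Blau and T. Michaeli, ``Rethinking lossy compression: The rate-distortion-perception tradeoff,'' in \emph{Proc. ICML}, 2019.
\bibitem{Chen} J. Chen, L. Yu, J. Wang, W. Shi, Y. Ge, and W. Tong, ``On the rate-distortion-perception function,'' \emph{IEEE J. Sel. Areas Inf. Theory}, vol.~3, 2022.
\bibitem{Qu} X. Qu, J. Chen, L. Yu, and X. Xu, ``Rate-distortion-perception theory for the quadratic Wasserstein space,'' \emph{IEEE Trans. Inf. Theory}, vol.~71, 2025.
\bibitem{Hamdi} Y. Hamdi, A. B. Wagner, and D. G\"und\"uz, ``Rate-distortion-perception trade-off with strong realism constraints: Role of side information and common randomness,'' arXiv:2507.14825, 2025.
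\bibitem{Wang} W. Wang, S. Shao, R. Li, J. Qian, J. Chen, and B. Xia, ``Rate-distortion-perception tradeoff for vector Gaussian sources with limited common randomness: Exact characterization and approximate universality,'' arXiv:2611.04693, 2026.
\bibitem{Survey} J. Chen and A. Khisti, ``An overview of rate-distortion-perception theory,'' arXiv:2609.15580, 2026.
\bibitem{Theis} L. Theis and A. B. Wagner, ``A coding theorem for the rate-distortion-perception function,'' arXiv:2104.13662, 2021.
\bibitem{Matsumoto} R. Matsumoto, ``Introducing the perception-distortion tradeoff into the rate-distortion theory of general information sources,'' \emph{IEICE Commun. Express}, vol.~7, 2018.
\bibitem{Stavrou} P. A. Stavrou and Z. He, ``Sequential lossy compression with causal conditional perception,'' arXiv:2609.08611, 2026.
\bibitem{Mao} M. Z. Mao, R. M. Gray, and T. Linder, ``Rate-constrained simulation and source coding i.i.d.\ sources,'' \emph{IEEE Trans. Inf. Theory}, vol.~57, 2011.
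\bibitem{Austin} T. Austin, ``Measure concentration and the weak Pinsker property,'' \emph{Publ. Math. IH\'ES}, vol.~128, 2018.
\bibitem{Marton} K. Marton, ``A simple proof of the blowing-up lemma,'' \emph{IEEE Trans. Inf. Theory}, vol.~32, 1986.
\bibitem{Feydy} J. Feydy, T. S\'ejourn\'e, F.-X. Vialard, S. Amari, A. Trouv\'e, and G. Peyr\'e, ``Interpolating between optimal transport and MMD using Sinkhorn divergences,'' in \emph{Proc. AISTATS}, 2019.
\bibitem{OW} D. S. Ornstein and B. Weiss, ``Entropy and isomorphism theorems for actions of amenable groups,'' \emph{J. Analyse Math.}, vol.~48, 1987.
\bibitem{DP} A. I. Danilenko and K. K. Park, ``Generators and Bernoullian factors for amenable actions and cocycles on their orbits,'' \emph{Ergodic Theory Dynam. Systems}, vol.~22, 2002.
\bibitem{Hayashi} M. Hayashi, ``General nonasymptotic and asymptotic formulas in channel resolvability and identification capacity and their application to the wiretap channel,'' \emph{IEEE Trans. Inf. Theory}, vol.~52, 2006.
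\bibitem{FO} N. A. Friedman and D. S. Ornstein, ``On isomorphism of weak Bernoulli transformations,'' \emph{Adv. Math.}, vol.~5, 1970.
\bibitem{Rudolph} D. J. Rudolph, ``An example of a measure preserving map with minimal self-joinings, and applications,'' \emph{J. Analyse Math.}, vol.~35, 1979.
\bibitem{Sinkhorn} R. Sinkhorn, ``Diagonal equivalence to matrices with prescribed row and column sums,'' \emph{Amer. Math. Monthly}, vol.~74, 1967.
\bibitem{Schoenberg} I. J. Schoenberg, ``Metric spaces and positive definite functions,'' \emph{Trans. Amer. Math. Soc.}, vol.~44, 1938.
\end{thebibliography}
\end{document}
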